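\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{An explicit formula for the Ces\`aro mean of the prime pair singular series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{prime numbers, Riemann zeta-function, singular series, explicit formula}
\subjclass[2020]{11N05, 11N37, 11M26}

\begin{abstract}
Goldston and Suriajaya expressed the error term in the $m$-th Riesz mean of the prime pair singular series through the zeros of the Riemann zeta-function, for integers $m\ge2$. We prove an exact explicit formula for every real $m\ge1$, which includes the Ces\`aro mean. It holds everywhere if $m>\frac32$. If $m\le\frac32$ it holds outside a set of Hausdorff dimension at most $\frac32-m$, and the sum over zeros diverges at every integer. For the error in the Ces\`aro mean we also lower Vaughan's exponent $\frac5{12}$ to $\frac4{11}$ on the Riemann Hypothesis, and we show unconditionally that this error is $\Omega_\pm(x^{1/4}\exp(c\sqrt{\log x}/\log\log x))$.
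\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the singular series in the conjecture of Hardy and Littlewood \cite{HL} on pairs of primes with difference $k$. It is given by $\mathfrak S(k)=0$ for odd $k$, and for even $k$ by
\[
\mathfrak S(k)=2C_2\prod_{\substack{p\mid k\\ p>2}}\frac{p-1}{p-2},\qquad C_2=\prod_{p>2}\Big(1-\frac1{(p-1)^2}\Big).
\]
For real $m\ge1$, its Riesz mean $S_m(x)$ and the error term $E_m(x)$ are defined by
\begin{equation}\label{Sm}
S_m(x):=\sum_{k\le x}(x-k)^m\mathfrak S(k)=\frac{x^{m+1}}{m+1}-\frac12x^m\Big(\log 2\pi x-\frac{\Gamma'}{\Gamma}(m+1)\Big)+E_m(x).
\end{equation}
The case needed for the variance of primes in short intervals is the Ces\`aro mean $m=1$, and we write $E(x)=E_1(x)$. Vaughan \cite{Vaughan} proved that the Riemann Hypothesis implies $E(x)\ll x^{5/12+\epsilon}$. Goldston and Suriajaya \cite{GS1} proved that $E(x)=\Omega_\pm(x^{1/4})$.

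In a second paper \cite{GS2} they related $E_m(x)$ to the complex zeros $\rho=\beta+i\gamma$ of $\zeta(s)$. Put
\[
Z_m(s)=\frac{\Gamma(m+1)\Gamma(s-1)}{\Gamma(s+m)}\,\frac{\zeta(s-1)\zeta(s)}{\zeta(2s)},\qquad
G(s)=\frac{4C_2}{2^s+1}\prod_{p>2}\Big(1+\frac2{(p-2)(p^s+1)}\Big)=\sum_{k=1}^\infty\frac{g(k)}{k^s},
\]
and let $a(\rho)x^{\rho/2}$ be the residue of $Z_m(s)G(s)x^s$ at $s=\rho/2$. Thus $a(\rho)$ is a constant if $\rho$ is simple, and a polynomial in $\log x$ in general. The main theorem of \cite{GS2} states that, for an integer $m\ge2$, large $x$ and a suitable $U$,
\begin{equation}\label{GS}
E_m(x)=x^{m-1}\sum_{|\gamma|\le U}a(\rho)x^{\rho/2}+O(x^{m-1+\epsilon}),\qquad x^5\le U\le 2x^5.
\end{equation}
Conditional results of this kind for totient functions are in \cite{InabaInoue} and \cite{InoueKiuchi}. The Ces\`aro mean was left out of \cite{GS2} because the contour integrals do not converge absolutely. Our aim is to treat the whole range $m\ge1$ and to replace the error term in \eqref{GS} by an exact expression.

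Call $U\ge10$ \emph{admissible} if $|\zeta(\sigma+iU)|\ge U^{-1/10}$ for $\frac12\le\sigma\le2$. Ramachandra and Sankaranarayanan \cite[Theorem 2]{RaSa} proved that for large $T$ the interval $[T,T+T^{1/3}]$ contains a $U$ with $|\zeta(\sigma+iU)|^{-1}\le\exp(O((\log\log T)^2))$ for these $\sigma$. Such heights are admissible, and they are the ones used in \cite{GS2}. We write
\[
\mathcal L(x)=\exp\Big(C\sqrt{\log x/\log\log x}\Big),
\]
where $C$ is a sufficiently large absolute constant. Our first three theorems are unconditional.

\begin{theorem}\label{thm1}
Let $m\ge1$ be real, and put
\[
R_m^*(x)=\sup_{\substack{U\ge x^5\\ U\ \mathrm{admissible}}}\Big|x^{1-m}E_m(x)-\sum_{|\gamma|\le U}a(\rho)x^{\rho/2}\Big|.
\]
If $m>\frac32$, then $R_m^*(x)\ll\mathcal L(x)$ for large $x$. If $1\le m\le\frac32$, $q\ge1$ and $q(\frac32-m)<1$, then for large $X$
\begin{equation}\label{Lq}
\int_X^{2X}R_m^*(x)^q\,dx\ll X\mathcal L(X)^q.
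\end{equation}
For $m\ge\frac32$, formula \eqref{GS} holds for all large $x$ and all admissible $U\in[x^5,2x^5]$.
\end{theorem}

By \eqref{Lq}, formula \eqref{GS} holds for the Ces\`aro mean outside a set of $x$ of density zero. To identify the remainder, let $\sigma_{-1}(l)=\sum_{d\mid l}1/d$ and put
\begin{equation}\label{hW}
h(n)=\sum_{a^2l=n}\frac{\mu(a)\sigma_{-1}(l)}{al},\qquad
W_m(s)=\frac{\Gamma(m+1)}{4\pi^{3/2}}\,\frac{\Gamma(s+\frac12)}{\Gamma(s+m)}\cot\pi s,
\end{equation}
\begin{equation}\label{Km}
K_m(z)=\lim_{V\to\infty}\frac1{2\pi i}\int_{-\frac14-iV}^{-\frac14+iV}W_m(s)z^s\,ds,\qquad
R_m(x)=\sum_{k=1}^\infty g(k)\Big(\frac m{12}+\sum_{n=1}^\infty h(n)K_m\Big(\frac{4nx}k\Big)\Big).
\end{equation}
We write $\sum_\rho$ for the limit of $\sum_{|\gamma|\le U}$ as $U\to\infty$ through admissible values.

\begin{theorem}\label{thm2}
Let $m\ge1$ be real. The identity
\begin{equation}\label{exact}
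E_m(x)=x^{m-1}\Big(\sum_\rho a(\rho)x^{\rho/2}+R_m(x)\Big)
\end{equation}
holds for every $x\ge1$ if $m>\frac32$, and for every $x\ge1$ outside a set of Hausdorff dimension at most $\frac32-m$ if $m\le\frac32$. In particular, outside a set of dimension at most $\frac12$,
\begin{equation}\label{exact1}
E(x)=\sum_\rho a(\rho)x^{\rho/2}+\sum_{k=1}^\infty g(k)\Big(\frac1{12}-\frac1{4\pi^2}\sum_{n<k/(4x)}\frac{h(n)}{\sqrt{1-4nx/k}}\Big).
\end{equation}
For $m>\frac32$ we have $R_m(x)\ll\mathcal L(x)$ and $R_m(x)=\Omega_+(\log x)$.
\end{theorem}

The exceptional set cannot be removed. At the integers there is an analogue of Landau's formula for $\sum x^\rho$.

\begin{theorem}\label{thm3}
Let $1\le m\le\frac32$, let $x$ be a positive integer, and let $U\ge x^5$ be admissible. Then
\begin{equation}\label{Landau}
\sum_{|\gamma|\le U}a(\rho)x^{\rho/2}=x^{1-m}E_m(x)+d_m\,b(x)\int_1^{U/2}t^{\frac12-m}\,dt+O\big(x^{\frac32-m+\epsilon}+x^{\frac13}U^{\frac76-m+\epsilon}\big),
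\end{equation}
where
\[
d_m=\frac{\Gamma(m+1)}{4\pi^{5/2}}\sin\frac{(2m-1)\pi}4>0,\qquad b(x)=\sum_{n=1}^\infty g(4nx)h(n),\qquad |b(x)|\ge\prod_{p\mid 2x}\frac1p .
\]
\end{theorem}

So for $m\le\frac32$ the sum over zeros diverges at every positive integer. For $m<\frac32$, formula \eqref{GS} fails for every admissible $U$ when $x$ is a large power of $2$. For $m=1$ it fails in this way at every large integer, where the true error is $\gg x^{3/2}$. With admissible heights, the exact range of \eqref{GS} is therefore $m\ge\frac32$, and \eqref{exact} holds everywhere exactly when $m>\frac32$.

We turn to the size of the error term. On the Riemann Hypothesis, $E_m(x)\ll x^{m-3/4+\epsilon}$ was proved in \cite{GS2} for integers $m\ge2$.

\begin{theorem}\label{thm4}
Assume the Riemann Hypothesis. Then $E_m(x)\ll x^{m-3/4+\epsilon}$ for $m\ge\frac32$, and $\int_1^XE_m(x)^2\,dx\ll X^{2m-1/2+\epsilon}$ for $m\ge1$. Moreover
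\begin{equation}\label{411}
E(x)\ll x^{\frac4{11}+\epsilon}.
\end{equation}
\end{theorem}

One expects $E(x)\ll x^{1/4+\epsilon}$. We obtain this only in mean square, and the pointwise bound remains open. If $\zeta(s)\neq0$ for $\re s>\Theta$, the proof gives \eqref{411} with the exponent $(5+6\Theta)/22$. The value $\Theta=\frac78$ announced in \cite{OpenAI} would give $\frac{41}{88}$ unconditionally; none of our theorems depends on that preprint.

It was shown in \cite{GS2} that $E(x)/x^{1/4}$ is unbounded above and below if the positive ordinates of the zeros are linearly independent. We remove this hypothesis and obtain a rate.

\begin{theorem}\label{thm5}
There is a constant $c>0$ such that, unconditionally,
\[
E(x)=\Omega_\pm\Big(x^{\frac14}\exp\Big(c\,\frac{\sqrt{\log x}}{\log\log x}\Big)\Big).
\]
\end{theorem}

Theorems \ref{thm1}--\ref{thm3} rest on the fact that the gamma factor in the functional equation of $Z_m(s)$ has an asymptotically linear phase. The integral to the left of the zeros is then essentially the Fourier integral of a measure on the rationals, and it can be evaluated. The similar quotient $\zeta(s)^2/\zeta(2s)$ occurs in the square-free divisor problem; see \cite{Wiertelak} for its connection with the zeros and \cite{KW} for omega results. The exponent $\frac4{11}$ was obtained for that problem by Baker \cite{Baker}. Our proof of \eqref{411} follows the same plan, which goes back to Montgomery and Vaughan \cite{MV81}, and uses a theorem of Robert and Sargos \cite{RoSa}. The Laplace transform in $\sqrt x$ used for Theorem \ref{thm5} is a device of Hardy \cite{Hardy}.

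\section{The Inverse Mellin Transform and the Functional Equation}

We write $s=\sigma+it$ and $e(u)=e^{2\pi iu}$, and $\int_{(c)}$ is the integral along $\sigma=c$. Implied constants may depend on $m$, $q$ and $\epsilon$.

Vaughan's factorization \cite[Lemma 2.1]{GS2}, with the variable shifted by $1$, is
\[
\sum_{k=1}^\infty\frac{\mathfrak S(k)}{k^{s-1}}=\frac{\zeta(s-1)\zeta(s)}{\zeta(2s)}G(s)\qquad(\sigma>2).
\]
Mellin inversion gives $x^{1-m}S_m(x)=\frac1{2\pi i}\int_{(3)}Z_m(s)G(s)x^s\,ds$. The residues at $s=2$ and $s=1$ yield the main terms in \eqref{Sm}. For integers $m$ this is \cite[Lemma 2.2]{GS2}, and it follows for real $m$ because $m$ enters only through $\Gamma(m+1)/\Gamma(s+m)$. By Stirling's formula and the convexity bound,
\begin{equation}\label{convex}
Z_m(s)\ll|t|^{1-m-\frac32\sigma+\epsilon}|\zeta(2s)|^{-1}\qquad(0\le\sigma\le1,\ |t|\ge1).
\end{equation}
Hence, with absolute convergence,
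\begin{equation}\label{Mellin}
x^{1-m}E_m(x)=\frac1{2\pi i}\int_{(c)}Z_m(s)G(s)x^s\,ds\qquad(x>0,\ \tfrac34\le c<1).
\end{equation}

Put $\lambda_2=4C_2$ and $\lambda_p=2/(p-2)$ for $p>2$. Expanding the factors of $G(s)$, we find that $g(k)=0$ for odd $k$, and
\begin{equation}\label{g}
g(k)=\prod_{p^e\|k}(-1)^{e-1}\lambda_p\qquad(k\text{ even}).
\end{equation}
The first lemma is a form of \cite[Lemma 3.1]{GS2}.

\begin{lemma}\label{lemg}
There is an absolute constant $C_1$ with $\sum_k|g(k)|k^{-1/L}\le\exp(C_1L/\log L)$ for $L\ge3$.
\end{lemma}

\begin{proof}
Since $\lambda_p\le6/p$ and $p^{1/L}-1\ge(\log p)/L$, the logarithm of the sum is at most
\[
\sum_p\log\Big(1+\frac{6L}{p\log p}\Big)\le\sum_{p\le L}\log\frac{10L}p+\sum_{p>L}\frac{6L}{p\log p}\ll\frac L{\log L},
\]
by Chebyshev's bound and partial summation.
\end{proof}

Apply $\zeta(s)=(2\pi)^s\zeta(1-s)/(2\Gamma(s)\cos\frac{\pi s}2)$ to the three zeta factors in $Z_m(s)$, and use the duplication formula for $\Gamma(2s)$. This gives
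\begin{equation}\label{FE}
Z_m(s)=4^sW_m(s)H(s),\qquad H(s):=\frac{\zeta(2-s)\zeta(1-s)}{\zeta(1-2s)}.
\end{equation}
For $\sigma<0$ we have $H(s)=\sum h(n)n^s$, with absolute convergence. By Stirling's formula, for $|\sigma|\le\frac14$ and $t\ge1$,
\begin{equation}\label{Stirling}
W_m(s)=\alpha_mt^{\frac12-m}\big(1+O(t^{-1})\big),\qquad\alpha_m:=\frac{\Gamma(m+1)}{4\pi^{3/2}}e^{-\pi i(2m+1)/4}.
\end{equation}
By the Vinogradov--Korobov estimates \cite[6.19]{Titchmarsh}, there is a $c_0\in(0,\frac18)$ such that $\zeta(1-2s)\ne0$, $H(s)$ is analytic, and
\begin{equation}\label{VK}
H(s)\ll\log^2(|t|+3)\qquad\text{in the region}\quad\sigma\le c_0(\log(|t|+3))^{-3/4}.
\end{equation}

Let $L\ge L_0$ and $\delta_j=1/(L+j)$. Here $L_0\ge3$ is an absolute constant, so large that
\[
\delta_j\le\eta_j:=\tfrac12c_0(j+3)^{-3/4}\qquad\text{for all }j\ge0.
\]
Let $\mathcal C_L$ be the following path, symmetric about the real axis and directed upwards. Its upper half goes from $\delta_0$ to $\delta_0+2i$, and then, for $j=1,2,\dots$, from $\delta_{j-1}+2^ji$ to $\delta_j+2^ji$ to $\delta_j+2^{j+1}i$. It lies in the region \eqref{VK}, so all the points $\rho/2$ are to its right. For $y>0$ put
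\[
J(y,V)=\frac1{2\pi i}\int_{\mathcal C_L,\ |t|<V}Z_m(s)y^s\,ds.
\]

\begin{lemma}\label{lemblock}
Let $j\ge1$, $T=2^j$, $N=\exp(j^{9/5})$ and $h_j(n)=h(n)e^{-n/N}$. Uniformly in $L$ we have
\begin{equation}\label{hj}
|h_j(n)|n^{\delta_j}\ll T^\epsilon|h(n)|n^{-1/j},\qquad\sum_n|h_j(n)|n^{\delta_j}\ll T^\epsilon,
\end{equation}
and, for $y>0$ and $T<V\le2T$,
\begin{equation}\label{block}
\begin{split}
J(y,V)-J(y,T)&=\frac1\pi\re\Big(\alpha_m\sum_nh_j(n)(4ny)^{\delta_j}\int_T^Vt^{\frac12-m}(4ny)^{it}\,dt\Big)\\
&\qquad+O\big((y^{\delta_{j-1}}+y^{\delta_j})T^{\frac12-m+\epsilon}\big).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
We have $\delta_j\le1/j$, $e^{-n/N}\le(N/n)^{2/j}$ and $N^{2/j}\ll T^\epsilon$. Also $\sum|h(n)|n^{-1/j}\le\zeta(2)\zeta(1+1/j)^2\ll j^2$. This proves \eqref{hj}.

For $s=\delta_j+it$ with $T\le t\le2T$ we have
\[
\sum_nh_j(n)n^s=\frac1{2\pi i}\int_{(1)}H(s-z)\Gamma(z)N^z\,dz.
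\]
Move the part with $|\im z|\le T$ to $\re z=-\eta_j$. The point $s-z$ stays in the region \eqref{VK}, so
\begin{equation}\label{Happrox}
\sum_nh_j(n)n^s=H(s)+O(j^3N^{-\eta_j}+Ne^{-T})=H(s)+O(T^{-1}).
\end{equation}
By \eqref{FE}--\eqref{VK}, the horizontal segment of $\mathcal C_L$ at height $T$ contributes no more than the error term in \eqref{block}. On the vertical segment we insert \eqref{Stirling} and then \eqref{Happrox} into \eqref{FE}, and the errors are again of that size. Adding the conjugate part of the path gives \eqref{block}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Let $x\ge1$ and put $\mathcal M=\exp(2C_1L/\log L)$. By Lemma \ref{lemg},
\begin{equation}\label{gj}
\sum_k|g(k)|k^{-\delta_j}\ll\mathcal M^{1/2}\,2^{\epsilon j}.
\end{equation}
Let $U$ be admissible. By the functional equation, $|\zeta(2\sigma+iU)|^{-1}\ll U^{\frac1{10}+\min(0,2\sigma-\frac12)}$ for $0\le\sigma\le1$. So \eqref{convex} gives $Z_m(\sigma\pm iU/2)\ll U^{\frac1{10}-\frac38+\epsilon}$ in this range. Take $c=\frac78$ in \eqref{Mellin}. The part with $|t|>U/2$ is $\ll xU^{-5/16+\epsilon}$. Moving the rest to $\mathcal C_L$, and using \eqref{gj} on the horizontal sides, we obtain
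\begin{equation}\label{shift}
x^{1-m}E_m(x)=\sum_{|\gamma|\le U}a(\rho)x^{\rho/2}+\sum_kg(k)J(x/k,U/2)+O(\mathcal MxU^{-1/4}).
\end{equation}

Define $D_0(x)=\sum_k|g(k)J(x/k,2)|$ and, for $j\ge1$ and $T=2^j$,
\[
D_j(x)=\sum_k|g(k)|\sup_{T<V\le2T}|J(x/k,V)-J(x/k,T)|.
\]
The sum over $k$ in \eqref{shift} is at most $\sum_{2^j<U}D_j(x)$ in absolute value. Since $Z_m(\delta_0+it)\ll L$ for $|t|\le2$, we have $D_0(x)\ll\mathcal Mx^{1/L}$. For $j\ge1$ we use the bound
\begin{equation}\label{Psi}
\int_T^Vt^{\frac12-m}v^{it}\,dt\ll T^{\frac12-m}\Psi_T(v),\qquad\Psi_T(v):=\frac T{1+T|\log v|},
\end{equation}
which follows from the trivial estimate and integration by parts. Let $\nu_j$ be the probability measure on the positive rationals with $\nu_j(r)$ proportional to $\sum_{k/(4n)=r}|g(k)h_j(n)|(n/k)^{\delta_j}$. It does not depend on $x$. Lemma \ref{lemblock} and \eqref{gj} give
\begin{equation}\label{Dj}
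D_j(x)\ll\mathcal Mx^{1/L}T^{\frac12-m+\epsilon}\,\Xi_j(x),\qquad\Xi_j(x):=1+\sum_r\nu_j(r)\Psi_T(x/r).
\end{equation}
Uniformly in $r$ we have $\int_X^{2X}\Psi_T(x/r)^q\,dx\ll XT^{q-1}\log T$. By Minkowski's inequality, and trivially,
\begin{equation}\label{Xi}
\Big(\frac1X\int_X^{2X}\Xi_j(x)^q\,dx\Big)^{1/q}\ll T^{1-1/q}\log T,\qquad\Xi_j(x)\le2T.
\end{equation}

Let $X\le x\le2X$ and take $L=\sqrt{\log X\log\log X}$, so that $\mathcal Mx^{1/L}\ll\mathcal L(X)$. By \eqref{shift} and \eqref{Dj},
\[
R_m^*(x)\ll\mathcal L(X)\Big(1+\sum_{j\ge1}2^{j(\frac12-m+\epsilon)}\,\Xi_j(x)\Big).
\]
If $m>\frac32$, the series is bounded, by the second estimate in \eqref{Xi}. If $q(\frac32-m)<1$, the first estimate and Minkowski's inequality give \eqref{Lq}. Finally, if $m=\frac32$ and $U\le2x^5$, only the terms with $2^j<2x^5$ are needed, and their total is $\ll x^{6\epsilon}$. \qed

\section{Proof of Theorem \ref{thm2}}

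Fix $L\ge L_0$. If $m>\frac32$, then $\sum_jD_j(x)<\infty$ for all $x\ge1$, by \eqref{Dj} and \eqref{Xi}.

Suppose that $m\le\frac32$. Fix $X\ge1$ and divide $[X,2X]$ into $T=2^j$ equal intervals. On each of them $\Xi_j(x)$ varies by a factor of at most $2$. By \eqref{Xi} with $q=1$, only $O(T^{\frac32-m+3\epsilon})$ of these intervals contain a point with $\Xi_j(x)>T^{m-\frac12-2\epsilon}$. The points that lie in such an interval for infinitely many $j$ therefore form a set of Hausdorff dimension at most $\frac32-m+3\epsilon$. At all other points $D_j(x)\ll_x2^{-\epsilon j}$. As $X$ and $\epsilon$ are arbitrary, $\sum_jD_j(x)$ converges outside a set of dimension at most $\frac32-m$. We add the rationals to this set.

Now let $y>0$, with $y$ irrational if $m\le\frac32$. Move the path in $J(y,V)$ to $\sigma=-\frac14$. The only pole crossed is at $s=0$, with residue $-m\zeta(-1)=m/12$. The horizontal sides contribute $O_y(V^{\frac12-m}\log^2V)$. On the new line we use \eqref{FE} and integrate $H(s)=\sum h(n)n^s$ term by term. By \eqref{Stirling} and integration by parts, the integral in \eqref{Km} converges for $z\ne1$, and is $\ll z^{-1/4}(1+|\log z|^{-1})$ uniformly in $V$. If $m>\frac32$, it converges and is $\ll z^{-1/4}$ for all $z>0$. Dominated convergence gives
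\[
\lim_{V\to\infty}J(y,V)=\frac m{12}+\sum_nh(n)K_m(4ny).
\]
Outside the exceptional set, $\sum_k|g(k)|\sup_{V\ge2}|J(x/k,V)|\le\sum_jD_j(x)<\infty$. We may therefore let $U\to\infty$ term by term in \eqref{shift}. This proves \eqref{exact}, with the sum over $k$ absolutely convergent.

For $m=1$, the reflection formula gives
\[
W_1(s)=-\frac{\Gamma(-s)}{4\pi^{3/2}\Gamma(\frac12-s)}=-\frac1{4\pi^2}\int_0^1(1-z)^{-1/2}z^{-s-1}\,dz\qquad(\sigma<0).
\]
By Mellin inversion, $K_1(z)=-(4\pi^2)^{-1}(1-z)^{-1/2}$ for $0<z<1$, and $K_1(z)=0$ for $z>1$. This gives \eqref{exact1}.

Finally let $m>\frac32$. The upper bound for $R_m(x)$ follows from Theorem \ref{thm1}. We have shown that $R_m(x)=\frac1{2\pi i}\int_{\mathcal C_L}Z_m(s)G(s)x^s\,ds$ for every $L\ge L_0$, and the integral converges absolutely. For small $u>0$ take $L=2/u$, and then move the path to $\mathcal C_{L_0}$. This gives
\[
\int_1^\infty\frac{R_m(x)}{x^{u+1}}\,dx=\frac1{2\pi i}\int_{\mathcal C_L}\frac{Z_m(s)G(s)}{u-s}\,ds=Z_m(u)G(u)+O(1).
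\]
Here $Z_m(u)\sim m/(12u)$ and $G(u)\gg\prod_{p>2}(1+p^{-1-u})\gg1/u$. So the left side is positive and $\gg u^{-2}=\int_1^\infty x^{-u-1}\log x\,dx$. Hence $R_m(x)=\Omega_+(\log x)$. \qed

\section{Proof of Theorem \ref{thm3}}

By \eqref{hW} we have $h(n)\ll n^{-1/2+\epsilon}$. We first estimate the terms of \eqref{block} that oscillate.

\begin{lemma}\label{lemoff}
Let $x$ and $k$ be positive integers, let $v=k/(4x)$, and let $T=2^j\ge\max(x,2)$. Then
\[
\sum_{n\ne v}|h_j(n)|n^{\delta_j}\Psi_T(n/v)\ll x^{1/3}T^{2/3+\epsilon}.
\]
\end{lemma}

\begin{proof}
By \eqref{hj}, the terms with $n\notin[v/2,2v]$ contribute $O(T^\epsilon)$, and for the others we may replace $|h_j(n)|n^{\delta_j}$ by $T^\epsilon|h(n)|v^{-1/j}$. We may assume that $v\ge\frac12$.

Suppose that $v\le T$. At most two $n$ have $0<|n-v|<1$. They satisfy $|n-v|\ge1/(4x)$, so $\Psi_T(n/v)\ll\min(T,xv)\le(Txv)^{1/2}$. For the other $n$ we use $\Psi_T(n/v)\ll v/|n-v|$. The total is $\ll T^\epsilon((Tx)^{1/2}+v^{1/2})$, which suffices as $x\le T$.

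Suppose that $v>T$. By \eqref{hW} the sum is
\[
\ll T^\epsilon v^{-1/j}\log v\sum_{v/2\le a^2l\le2v}\frac{\Psi_T(a^2l/v)}{al}.
\]
Fix the smaller of $a$ and $l$, and call the larger one $d$. Since $\Psi_T(z^2)\le\Psi_T(z)$, the sum over $d$ is
\[
\ll\sum_{d\asymp\xi}\frac{\Psi_T(d/\xi)}d\ll\frac T\xi+\log v
\]
for some $\xi$ with $T^{1/3}\ll\xi\ll v$. The smaller variable contributes a further factor $\log v$. As $v^{-1/j}\log^3v\ll j^3$, the total is $\ll T^{2/3+\epsilon}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We use \eqref{shift} with $L=\max(L_0,1/\epsilon)$. By \eqref{Dj} and \eqref{Xi}, the terms $D_j(x)$ with $j=0$ or $2^j<x$ contribute $O(x^{\frac32-m+2\epsilon})$. For the other $j$ we have $x^{\delta_{j-1}}\le2$. We put $y=x/k$ in \eqref{block}, multiply by $g(k)$ and sum over $k$.

By \eqref{g} we have $|g(4nx)|\le2|g(2n)|$. So Lemma \ref{lemg} shows that $b(x)$ converges absolutely, that $b(x)\ll1$, and that
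\[
\sum_ng(4nx)h_j(n)-b(x)\ll\sum_n|g(2n)|n^{-1/2+\epsilon}(n/N)^{1/4}\ll T^{-1}.
\]
This evaluates the terms with $k=4nx$. The rest are estimated by \eqref{Psi}, Lemma \ref{lemoff} and \eqref{gj}. Thus, for $T<V\le2T$,
\[
\sum_kg(k)\big(J(x/k,V)-J(x/k,T)\big)=\frac{\re\alpha_m}\pi\,b(x)\int_T^Vt^{\frac12-m}\,dt+O(x^{\frac13}T^{\frac76-m+\epsilon}).
\]
We sum over $j$ and extend the integral down to $1$, at a cost of $O(x^{\frac32-m+\epsilon})$. Since $d_m=-\pi^{-1}\re\alpha_m$, this gives \eqref{Landau}.

It remains to bound $b(x)$ from below. The function $h$ is multiplicative, and the Euler product of $H(s)$ gives
\[
\theta_p:=\sum_{e\ge0}(-1)^eh(p^e)=\frac{1-p^{-1}}{(1+p^{-1})(1+p^{-2})}\in(0,1).
\]
By \eqref{g},
\[
|b(x)|=\prod_{p\mid2x}\lambda_p\theta_p\prod_{p\nmid2x}\big(1+\lambda_p(1-\theta_p)\big).
\]
We have $\theta_2=\frac4{15}$, $\theta_3=\frac9{20}$ and $\theta_p>\frac12$ for $p\ge5$. Hence $\lambda_p\theta_p\ge1/p$ for every $p$.
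\end{proof}

\section{Proof of Theorem \ref{thm4}}

On the Riemann Hypothesis, $\zeta(s)^{\pm1}\ll|t|^\epsilon$ for $\sigma\ge\sigma_0>\frac12$ and $|t|\ge1$; see \cite[14.2]{Titchmarsh}. With the functional equation this gives $Z_m(s)G(s)\ll(|t|+1)^{\frac12-m-\epsilon}$ for $\frac14+\epsilon\le\sigma\le\frac34$. Move the line in \eqref{Mellin} to $\sigma=\frac14+\epsilon$. There $Z_m(s)G(s)$ is integrable if $m\ge\frac32$, and square integrable if $m\ge1$. The first assertion follows directly, and the second from Plancherel's theorem.

For \eqref{411}, we introduce
\[
\Gamma_0(s)=\int_0^\infty\frac{1-\cos2\pi v}{v^{s+1}}\,dv=-(2\pi)^s\Gamma(-s)\cos\frac{\pi s}2\qquad(0<\sigma<2),
\]
which is $\ll|t|^{-\frac12-\sigma}$ for $|t|\ge1$, and
\begin{equation}\label{Delta}
\Delta(y)=\frac1{2\pi i}\int_{(3/4)}\zeta(s)\Gamma_0(s)y^s\,ds=\sum_{b\ge1}\Big(1-\cos\frac{2\pi y}b\Big)-\int_0^\infty\Big(1-\cos\frac{2\pi y}v\Big)dv.
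\end{equation}
The second form follows on moving the line to $\sigma=\frac32$, and the first shows that $\Delta(y)\ll y^{3/4}$ for $y>0$. By the functional equation, $\zeta(s-1)/(s(s-1))=\Gamma_0(s)\zeta(2-s)/(2\pi^2)$. So \eqref{Mellin} gives, unconditionally,
\begin{equation}\label{EPhi}
E(x)=\frac1{2\pi^2}\sum_{k,l\ge1}\frac{g(k)}{l^2}\Phi\Big(\frac{lx}k\Big),\qquad\Phi(x):=\sum_{a\ge1}\mu(a)\Delta\Big(\frac x{a^2}\Big).
\end{equation}
As $\Phi(x)\ll x^{3/4}$, it suffices to prove $\Phi(x)\ll x^{4/11+\epsilon}$ for large $x$.

Let $A_0=x^{3/11}$, and suppose that $\zeta(s)\neq0$ for $\sigma>\Theta$, where $\frac12\le\Theta<1$. As in \cite[14.2 and 14.25]{Titchmarsh}, Perron's formula gives $\sum_{a\le u}\mu(a)a^{-it}\ll u^{\Theta+\epsilon}(|t|+1)^\epsilon$. Hence $\sum_{a>A_0}\mu(a)a^{-2s}\ll A_0^{\Theta-1}(|t|+1)^\epsilon$ on $\sigma=\frac12+2\epsilon$. We move the integral in \eqref{Delta} to this line, on which $\zeta(s)$ has bounded mean square. The terms of $\Phi(x)$ with $a>A_0$ are then seen to contribute
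\[
\ll x^{\frac12+2\epsilon}A_0^{\Theta-1}=x^{(5+6\Theta)/22+2\epsilon},
\]
which is $x^{4/11+2\epsilon}$ when $\Theta=\frac12$.

The terms with $a\le A_0$ are estimated unconditionally. Fix a smooth function $w$ supported in $[\frac12,2]$ such that $\sum_Bw(v/B)=1$ for $v>0$, where $B$ runs over the integral powers of $2$. Put $\Delta_B(y)=\sum_bw(b/B)e(y/b)$.

\begin{lemma}\label{lemPoisson}
Let $y\ge1$ and $4\sqrt y\le Y\le8\sqrt y$. Then $\Delta(y)=-\re\sum_{1\le B\le Y}\Delta_B(y)+O(\log Y)$. For $1\le B\le Y$,
\begin{equation}\label{dual}
\Delta_B(y)=\frac{e(1/8)}{\sqrt2}\,y^{1/4}\sum_{n\ge1}n^{-3/4}w\Big(\frac{\sqrt{y/n}}B\Big)e(2\sqrt{ny})+O(1).
\end{equation}
\end{lemma}

\begin{proof}
By Poisson summation, $\Delta_B(y)=\sum_{n\in\mathbb Z}\int w(v/B)e(y/v+nv)\,dv$. If $n$ lies outside $[y/(8B^2),8y/B^2]$, two integrations by parts show that the integral is $\ll B(y/B+|n|B)^{-2}$. For each of the $O(y/B^2)$ remaining $n$, stationary phase gives the corresponding term of \eqref{dual} with an error $O(B(y/B)^{-3/2})$. This proves \eqref{dual}.

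Now insert the partition of unity into the sum and the integral in \eqref{Delta}. A piece with $B<1$ is $O(B)$. A piece with $B>Y$ is $O(1/B)$, since the term $n=0$ cancels the integral and there is no stationary point. In each remaining piece, the constant $1$ and the oscillatory integral contribute $O(1)$.
\end{proof}

We write $a\sim A$ for $A<a\le2A$. For $F>0$ and an interval $I\subset[A,2A]$, the first and second derivative tests \cite[Theorems 2.1 and 2.2]{GK} give
\begin{equation}\label{vdC}
\sum_{a\in I}e(FA/a)\ll F^{1/2}+A/F.
\end{equation}
We also need \cite[Theorem 1]{RoSa}.

\begin{proposition}[Robert and Sargos]
Let $\kappa_1,\kappa_2,\kappa$ be fixed nonzero real numbers with $\kappa\ne1$. Let $N_1,N_2,K\ge1$, $T>1$, $|\varphi(n_1,n_2)|\le1$ and $|\psi(k)|\le1$. Then
\begin{multline*}
\sum_{n_1\sim N_1}\sum_{n_2\sim N_2}\sum_{k\sim K}\varphi(n_1,n_2)\psi(k)\,e\Big(T\frac{n_1^{\kappa_1}n_2^{\kappa_2}k^\kappa}{N_1^{\kappa_1}N_2^{\kappa_2}K^\kappa}\Big)\\
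\ll(N_1N_2K)^{1+\epsilon}\Big(\Big(\frac T{N_1N_2K^2}\Big)^{1/4}+\frac1{(N_1N_2)^{1/4}}+\frac1{K^{1/2}}+\frac1{T^{1/2}}\Big).
\end{multline*}
\end{proposition}

By Lemma \ref{lemPoisson}, it remains to show that
\[
\Sigma:=\sum_{a\sim A}\mu(a)\Delta_B(x/a^2)\ll x^{4/11+\epsilon}\qquad\text{for}\quad\tfrac12\le A\le x^{3/11},\quad1\le B\le4\sqrt x/A.
\]
Put $N=x/(AB)^2\gg1$ and $T=x/(A^2B)=BN$. Apply \eqref{dual}, and separate $a$ from $n$ in the weight $w$ by Mellin inversion. This gives
\begin{equation}\label{Sigma}
\Sigma\ll A+\Big(\frac xB\Big)^{1/2}\sup_{t\in\mathbb R}\frac{|\Sigma^*|}{AN(1+|t|)},\qquad
\Sigma^*:=\sum_{a\sim A}\sum_{n\asymp N}\mu(a)\Big(\frac aA\Big)^{-\frac12+it}\Big(\frac nN\Big)^{-\frac34+\frac{it}2}e\Big(\frac{2\sqrt{nx}}a\Big).
\end{equation}
The phases in $\Sigma$ and $\Sigma^*$ both have size $T$. The trivial estimate in \eqref{Sigma} suffices if $B\ge x^{3/11}$, so we assume that $B<x^{3/11}$.

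\smallskip
\noindent{\it Case 1.} Suppose $AB\le x^{5/11}$. Apply the Proposition with $N_2=1$, once to $\Sigma$ with $k=b$ and once to $\Sigma^*$ with $k=n$. Since $T\gg\max(B,N)$, we obtain
\[
x^{-\epsilon}\Sigma\ll(xAB)^{1/4}+AB^{1/2}+\min\big(A^{3/4}B,\ x^{1/2}A^{-1/4}B^{-1/2}\big).
\]
The first two terms are at most $x^{4/11}$. The minimum is at most $x^{1/3}A^{1/12}\le x^{47/132}<x^{4/11}$.

\smallskip
\noindent{\it Case 2.} Suppose $AB>x^{5/11}$ and $A^2B\le x^{8/11}$. Use Cauchy's inequality in $a$, and then \eqref{vdC} with $F\asymp T|n_1-n_2|/N$. This gives $|\Sigma^*|^2\ll x^\epsilon(A^2N+AN^2T^{1/2})$. Hence
\[
x^{-\epsilon}\Sigma\ll AB^{1/2}+\frac{x^{3/4}B^{1/4}}{AB}\ll x^{4/11}.
\]

\noindent{\it Case 3.} Suppose $A^2B>x^{8/11}$. Then $AB>x^{5/11}$, $B>x^{2/11}$ and $A>x^{5/22}$. Let $u=x^{1/11}$. Vaughan's identity \cite[Proposition 13.5]{IK} states that for $a>u$
\[
\mu(a)=-\sum_{\substack{a_1a_2\mid a\\ a_1,a_2\le u}}\mu(a_1)\mu(a_2)+\sum_{\substack{a_1a_2\mid a\\ a_1,a_2>u}}\mu(a_1)\mu(a_2).
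\]
Take $k=a_1a_2$ in the first sum and $k=a_1$ in the second. Then $\Sigma^*$ splits into $O(\log x)$ sums over $a=kl$ with $k\sim K\ll x^{2/11}$, where $k$ and $l$ carry divisor-bounded coefficients. Either $K\ge u$, or $K<u$ and the coefficient of $l$ is $1$.

If $K\ge u$, we remove the condition $kl\sim A$ by Perron's formula, at the cost of a logarithm. The Proposition with $(n_1,n_2)=(l,n)$ bounds the contribution to $x^{-\epsilon}\Sigma$ by
\[
\frac{x^{1/2}}{(ABK)^{1/4}}+(xAK)^{1/4}+\Big(\frac x{BK}\Big)^{1/2}+A\ll x^{4/11}.
\]
If $K<u$, we apply \eqref{vdC} and partial summation to the sum over $l$. The contribution to $x^{-\epsilon}\Sigma$ is
\[
\ll\Big(\frac xB\Big)^{1/2}\Big(\frac{KT^{1/2}}A+\frac1T\Big)\ll\frac{xK}{A^2B}+A\ll x^{4/11}.
\]
This completes the proof. \qed

\section{Proof of Theorem \ref{thm5}}

We show that $E(y^2/4)y^{-1/2}$ has a periodic component with large values of both signs. Define $f(k)$ by
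\[
\sum_k\frac{f(k)}{k^s}=\frac{G(s)}{\zeta(2s)}=4C_2(2^{-s}-4^{-s})\prod_{p>2}\Big(1+\frac2{p-2}\,p^{-s}-\frac p{p-2}\,p^{-2s}\Big).
\]
The series converges absolutely for $\sigma>\frac12$. For rational $r>0$ put
\[
c(r)=\sum_{nl/k=r}\frac{f(k)}{nl^2}.
\]
In this sum $nl^2\ge(rk)^{7/8}l^{9/8}$, so $c(r)\ll r^{-7/8}$. Hence
\begin{equation}\label{cbound}
u^{1/2}c(u^2)\ll u^{-5/4}
\end{equation}
for rational $u>0$. Let
\[
I(u,Y)=\int_0^\infty E(y^2/4)e^{-2\pi y/Y}e(-uy)\,dy.
\]

\begin{lemma}\label{lemLaplace}
Let $Y\ge1$ and $u=j/Q$, with integers $Q\ge2$ and $1\le j\le Q^5$. Then, for an absolute constant $C_3$,
\[
I(u,Y)=2^{-11/2}\pi^{-3}e(-\tfrac38)\,u^{1/2}c(u^2)Y^{3/2}+O(Q^{C_3}Y^{7/5}).
\]
\end{lemma}

\begin{proof}
For $r>0$ and $\re\omega>0$ let $\Lambda(r)=\int_0^\infty\Delta(ry^2/4)e^{-2\pi\omega y}\,dy$. For real $\omega$, \eqref{Delta} and the functional equation give
\[
\Lambda(r)=\frac1{4\pi^{3/2}\omega}\cdot\frac1{2\pi i}\int_{(3/4)}\Gamma(1-s)\Gamma(s+\tfrac12)\zeta(1-s)\Big(\frac r{\omega^2}\Big)^sds.
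\]
Move the line to $\sigma=-\frac14$, expand $\zeta(1-s)$, and use
\[
\frac1{2\pi i}\int_{(-1/4)}\Gamma(1-s)\Gamma(s+\tfrac12)\xi^s\,ds=\Gamma(\tfrac32)\xi(1+\xi)^{-3/2}.
\]
The pole at $s=0$ contributes $-1/(4\pi\omega)$, and we find that
\begin{equation}\label{Lambda}
8\pi\Lambda(r)=r\sum_{n\ge1}\phi(nr)-\int_0^\infty\phi(\xi)\,d\xi,\qquad\phi(\xi):=(\omega^2+\xi)^{-3/2}.
\end{equation}
The integral equals $2/\omega$. By analytic continuation, \eqref{Lambda} holds for $\re\omega>0$ with the principal branch. Take $\omega=Y^{-1}+iu$. By \eqref{EPhi},
\[
I(u,Y)=\frac1{2\pi^2}\sum_{k,l}\frac{f(k)}{l^2}\Lambda\Big(\frac lk\Big).
\]

We write $\lesssim$ for an inequality that holds up to a bounded power of $Q$. The terms of \eqref{Lambda} with $nr=u^2$ contribute
\[
(16\pi^3)^{-1}u^2c(u^2)(Y^{-2}+2iu/Y)^{-3/2}
\]
to $I(u,Y)$. This is the stated main term, with an error $\lesssim Y^{1/2}$.

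Let $\Lambda^*(r)$ be $\Lambda(r)$ with any such term removed. Factoring $\omega^2+\xi$ shows that $|\omega^2+\xi|\ge\max(u/Y,|\xi-u^2|)$ for $\xi\ge0$. Hence $\Lambda(r)\ll r\int_0^\infty|\phi'|\lesssim rY^{3/2}$, and the removed term obeys the same bound. For $r\ge2u^2$ we have $\Lambda^*(r)\lesssim1$ directly. So $\Lambda^*(r)\lesssim r^{3/4}Y^{3/2}$ for all $r$.

On the other hand, if $r=l/k$, the numbers $nr-u^2$ are distinct multiples of $1/(kQ^2)$. This gives $\Lambda^*(l/k)\lesssim lk^{1/2}$. The geometric mean of the two bounds, with weights $\frac{14}{15}$ and $\frac1{15}$, is
\[
\Lambda^*(l/k)\lesssim Y^{7/5}l^{23/30}k^{-2/3}.
\]
The sum over $k$ and $l$ now converges, and the lemma follows.
\end{proof}

\begin{lemma}\label{lemP}
Let $z$ be large, let $Q=\prod_{z/2<p\le z}p$, and put
\[
P(v)=\sum_uu^{1/2}c(u^2)\cos(2\pi uv-\tfrac{3\pi}4),
\]
where $u$ runs over the positive multiples of $1/Q$. For each choice of sign, $\max_v(\pm P(v))\ge\exp(\sqrt z/(2\log z))$.
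\end{lemma}

\begin{proof}
By \eqref{cbound}, $P$ is continuous, with period $Q$ and mean zero. Let $M=\max(\pm P)$. Then $|P|\le2M\mp P$, so the integral of $P$ over any interval is $O(MQ)$. Let $\widehat P(s)=\int_0^\infty P(v)v^{s-1}\,dv$, where $\sigma=1/z$ and $|t|\le1$. Since $Q^{1/z}\ll1$, integration by parts shows that the range $v>Q$ contributes $O(M)$. Therefore
\begin{equation}\label{Phat}
|\widehat P(s)|\le\int_0^Q(2M\mp P(v))v^{\sigma-1}\,dv+O(M)\ll Mz+|\widehat P(1/z)|.
\end{equation}
Termwise integration, which \eqref{cbound} permits, gives
\[
\widehat P(s)=(2\pi)^{-s}\Gamma(s)\cos\Big(\frac{\pi s}2-\frac{3\pi}4\Big)\sum_uc(u^2)u^{\frac12-s}.
\]

If $r=\prod_pp^{e_p}$, then $c(r)=\prod_pc_p(e_p)$, with the following local factors. Put $\tau_e=\sigma_{-1}(p^e)p^{-e}$ for $e\ge0$, and $\tau_e=0$ for $e<0$. Then
\[
c_2(e)=4C_2(\tau_{e+1}-\tau_{e+2}),\qquad c_p(e)=\tau_e+\frac2{p-2}\tau_{e+1}-\frac p{p-2}\tau_{e+2}\quad(p>2).
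\]
For $e\ge0$ we have $\tau_{e+1}\le(p+1)p^{-2}\tau_e$, so $0<c_p(e)\ll p^{-e}$. Also $c_p(0)=1+O(p^{-2})$, and $c_p(-2)=-p/(p-2)$ for $p>2$. Put $F_p(s)=\sum_{e\ge0}c_p(2e)p^{e(1/2-s)}$, which is $1+O(p^{-5/4})$ for $|s|\le\frac14$. The product $\prod_pF_p(s)$ is independent of $z$, analytic near $s=0$ and positive at $s=0$. We have
\[
\sum_uc(u^2)u^{\frac12-s}=\prod_pF_p(s)\prod_{p\mid Q}\Big(1-\frac{p^{s+1/2}}{(p-2)F_p(s)}\Big).
\]
At $s=1/z$ the last product lies in $(0,1)$, so $\widehat P(1/z)\ll z$. At $s=1/z+i\pi/\log z$ we have $p^s=-1+o(1)$ for all $p\mid Q$. By the prime number theorem, at this point
\[
|\widehat P(s)|\gg\exp\Big((1+o(1))\sum_{p\mid Q}p^{-1/2}\Big)=\exp\Big((2-\sqrt2+o(1))\frac{\sqrt z}{\log z}\Big).
\]
As $2-\sqrt2>\frac12$, the lemma follows from \eqref{Phat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}]
Fix a sign. We first show that
\begin{equation}\label{zero}
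\pm I(0,Y)\ge-Y^{3/2}
\end{equation}
for arbitrarily large $Y$. By \eqref{Mellin} we have $I(0,Y)\ll_\sigma Y^{2\sigma+1}$ for all $Y>0$ and $\frac34\le\sigma<1$. For $\frac34<\sigma<1$, Mellin inversion gives
\[
\int_1^\infty\frac{I(0,Y)}{Y^{2s+2}}\,dY=\frac{Z_1(s)G(s)\Gamma(2s+1)}{(4\pi)^{2s+1}}-\int_0^1\frac{I(0,Y)}{Y^{2s+2}}\,dY.
\]
The right side is meromorphic for $0<\sigma<1$ and has no real pole there. Suppose that \eqref{zero} failed for all large $Y$. Then $I(0,Y)$ would eventually have constant sign, and the abscissa of convergence of the left side would lie in $[\frac14,\frac34]$. By Landau's theorem \cite[Lemma 15.1]{MV} this real point would be a singularity, which is a contradiction.

Take a large $Y$ satisfying \eqref{zero}. Apply Lemma \ref{lemP} with $z=\eta\log Y$, where the constant $\eta>0$ is so small that $Q^{C_3+5}\le Y^{1/10}$. Choose $v$ to maximize $\pm P(v)$, and form the Fej\'er kernel
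\[
\mathcal F(y)=\sum_{|j|<Q^5}\Big(1-\frac{|j|}{Q^5}\Big)e\Big(\frac{j(v-y)}Q\Big),\qquad0\le\mathcal F(y)\le Q^5.
\]
By \eqref{cbound}, inserting these weights into $P(v)$ changes it by
\[
\ll\sum_{j\ge1}\min(1,jQ^{-5})(Q/j)^{5/4}\ll1.
\]
So Lemma \ref{lemLaplace} and \eqref{zero} give
\[
\pm\int_0^\infty E(y^2/4)e^{-2\pi y/Y}\mathcal F(y)\,dy\ge2^{-9/2}\pi^{-3}Y^{3/2}\big(\pm P(v)-O(1)\big).
\]
Since $E(y^2/4)\ll y^{3/2}$, the ranges $y<Y^{1/2}$ and $y>Y^2$ contribute $O(Y^{3/2})$. Termwise integration also gives
\[
\int_0^\infty y^{1/2}e^{-2\pi y/Y}\mathcal F(y)\,dy\ll Y^{3/2}+\sum_{j\ge1}(Q/j)^{3/2}\ll Y^{3/2}.
\]
Hence some $y\in[Y^{1/2},Y^2]$ satisfies
\[
\pm E(y^2/4)\ge y^{1/2}\exp\Big(\frac{\sqrt z}{3\log z}\Big).
\]
With $x=y^2/4$ we have $z\asymp\log x$, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Baker} R. C. Baker, \emph{The square-free divisor problem II}, Quart. J. Math. Oxford (2) \textbf{47} (1996), 133--146.

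\bibitem{GS1} D. A. Goldston and A. I. Suriajaya, \emph{The error term in the Ces\`aro mean of the prime pair singular series}, arXiv:2007.14616.

\bibitem{GS2} D. A. Goldston and A. I. Suriajaya, \emph{A singular series average and the zeros of the Riemann zeta-function}, arXiv:2007.16099.

\bibitem{GK} S. W. Graham and G. Kolesnik, \emph{Van der Corput's Method of Exponential Sums}, Cambridge University Press, 1991.

\bibitem{Hardy} G. H. Hardy, \emph{On Dirichlet's divisor problem}, Proc. London Math. Soc. (2) \textbf{15} (1916), 1--25.

\bibitem{HL} G. H. Hardy and J. E. Littlewood, \emph{Some problems of `Partitio numerorum'; III: On the expression of a number as a sum of primes}, Acta Math. \textbf{44} (1923), 1--70.

\bibitem{InabaInoue} T. Inaba and S. Inoue, \emph{Riesz means of the Dedekind function II}, arXiv:1705.05594.

\bibitem{InoueKiuchi} S. Inoue and I. Kiuchi, \emph{Riesz means of the Euler totient function}, Funct. Approx. Comment. Math. \textbf{60} (2019), 31--40.

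\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, American Mathematical Society, 2004.

\bibitem{KW} J. Kaczorowski and K. Wiertelak, \emph{$\Omega$-estimates for a class of arithmetic error terms}, Math. Proc. Cambridge Philos. Soc. \textbf{142} (2007), 385--394.

\bibitem{MV81} H. L. Montgomery and R. C. Vaughan, \emph{The distribution of squarefree numbers}, Recent Progress in Analytic Number Theory, Vol. 1, Academic Press, 1981, 247--256.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I. Classical Theory}, Cambridge University Press, 2007.

\bibitem{OpenAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\re s>7/8$}, preprint, 2026, \url{github.com/openai/math}.

\bibitem{RaSa} K. Ramachandra and A. Sankaranarayanan, \emph{Notes on the Riemann zeta-function}, J. Indian Math. Soc. \textbf{57} (1991), 67--77.

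\bibitem{RoSa} O. Robert and P. Sargos, \emph{Three-dimensional exponential sums with monomials}, J. Reine Angew. Math. \textbf{591} (2006), 1--20.

\bibitem{Titchmarsh} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

\bibitem{Vaughan} R. C. Vaughan, \emph{On a variance associated with the distribution of primes in arithmetic progressions}, Proc. London Math. Soc. (3) \textbf{82} (2001), 533--553.

\bibitem{Wiertelak} K. Wiertelak, \emph{On some connections between zeta-zeros and square-free divisors of an integer}, Funct. Approx. Comment. Math. \textbf{31} (2003), 133--145.

\end{thebibliography}

\end{document}
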